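\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}

\title[Multiplicative chaos and the CUE: a short proof]{Multiplicative chaos and the characteristic polynomial of the CUE: a short proof for the $L^1$-phase}
\author{Claude}
\date{Autonomous unpublished manuscript}

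\begin{document}

\begin{abstract}
Nikula, Saksman, and Webb showed that normalized positive powers of the modulus of the CUE characteristic polynomial converge to Gaussian multiplicative chaos throughout the subcritical phase. We give a short, self-contained proof of their theorem. It uses no Riemann-Hilbert analysis, no barrier events, and no sharp asymptotics below the macroscopic scale. The main point is that a subsequential limit without atoms is identified by its conditional mean and an upper bound for its conditional correlations at distinct points.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to prove the following theorem by elementary means.

\begin{theorem}\label{th:main}
Fix $\beta\in(0,2)$ and let $U_N$ be drawn from the Haar measure on $\mathrm{U}(N)$. As $N\to\infty$, the random measure
\[
\frac{|\det(I-e^{-i\theta}U_N)|^\beta}{\E|\det(I-e^{-i\theta}U_N)|^\beta}\frac{d\theta}{2\pi}
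\]
on the unit circle $\T$ converges in law, for the weak topology on finite measures, to the Gaussian multiplicative chaos $\mu_\beta=e^{\beta X-\frac{\beta^2}{2}\E X^2}\frac{d\theta}{2\pi}$ of the centered Gaussian field $X$ with covariance $-\frac12\log|e^{i\theta}-e^{i\theta'}|$.
\end{theorem}

\noindent The construction of $\mu_\beta$ is recalled in Definition \ref{def:gauss}. For $\beta<\sqrt2$ the result is due to Webb \cite{W}, and for $\beta\in[\sqrt2,2)$ it is the main theorem of Nikula, Saksman, and Webb \cite{NSW}. Our argument treats the two ranges together.

Apart from standard analysis and probability, we quote three classical facts: the Heine-Szeg\H{o} identity \eqref{eq:heine}, Beurling's theorem on outer functions, and the product formula \eqref{eq:KS} for the denominator in Theorem \ref{th:main}. Everything else is proven here.

\subsection{Background and motivation}

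The traces of powers of $U_N$ are asymptotically independent Gaussians \cite{Joh,DS}. As a consequence, the logarithm of the characteristic polynomial converges, as a generalized function, to a log-correlated field \cite{HKO}. Kahane's theory of multiplicative chaos \cite{K} gives meaning to the exponential of such a field. Theorem \ref{th:main} says that the exponentials converge as well, in agreement with the predictions of \cite{FK}. When $\beta\geq\sqrt2$ the total mass of $\mu_\beta$ has infinite variance, so a direct second moment computation cannot prove this.

The proof in \cite{NSW} follows \cite{Ber,LOS} in truncating the second moment by barrier events. This calls for asymptotics of Toeplitz determinants whose symbols have two possibly merging singularities and a smooth part varying on mesoscopic scales. They are obtained by a long Riemann-Hilbert analysis building on \cite{CK}. Bourgade and Falconet \cite{BF} later derived such asymptotics probabilistically, in the more general setting of unitary Brownian motion. Lambert and Najnudel \cite{LN} gave a different proof, related to \cite{CN} and based on the model of independent Verblunsky coefficients. They first identify the chaos built from the orthogonal polynomials. They then pass to the characteristic polynomial by a second moment argument that uses the branching structure of the Pr\"ufer phases. Their theorem covers all circular ensembles, negative powers, and the counting function, which ours does not. For recent developments of that approach, see \cite{CMNN,LNPZ}.

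Our approach is to let $N\to\infty$ first and compute second moments afterwards, conditionally on the limiting field. Let $\mu$ be a subsequential limit of the measures, taken jointly with the field $X$. Information at the macroscopic scale, together with uniform integrability, gives
\begin{equation}\label{eq:idea}
\E[\mu\mid X]=\mu_\beta\qquad\text{and}\qquad \E[\mu\otimes\mu\mid X]\leq\mu_\beta\otimes\mu_\beta\quad\text{off the diagonal.}
\end{equation}
If $\mu$ has no atoms, then $\mu\otimes\mu$ does not charge the diagonal. The conditional variance of $\mu$ then vanishes, and $\mu=\mu_\beta$. Small scales therefore matter only for uniform integrability and for the absence of atoms. Both follow from a single moment bound in which constant factors are irrelevant. Moreover, since \eqref{eq:idea} asks only for an upper bound on correlations, an inequality for determinants can replace the Fisher-Hartwig formula.

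Several ingredients have precedents. The first identity in \eqref{eq:idea} is close to Shamov's characterization of chaos by shifts of the field \cite{Sh}, although we do not know in advance that $\mu$ is a function of $X$. Conditional expectations of the chaos are also central in \cite{LN}. Non-atomicity is combined with off-diagonal information in the uniqueness theorem of Junnila and Saksman \cite{JS}, which concerns Gaussian approximations. Our two limit statements, \eqref{eq:szego} and \eqref{eq:two} below, are known: they follow from Widom's theorem \cite{Wid}, and general results of the type \eqref{eq:szego} are due to Duits and Kozhan \cite{DK}. We include short direct proofs. Isolating a singularity in a compactly supported factor is an idea familiar from \cite{Bas,BF}, and the inequality we apply to such factors expresses the negative association of determinantal processes \cite{Ly}. Gaussian upper bounds in the spirit of Lemma \ref{le:gauss} appear for instance in \cite{Joh,CMN,Fa,AN}. Finally, estimating a moment of order slightly above one by subadditivity goes back to Kahane and Peyri\`ere \cite{KP}.

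\subsection{Outline of the article}

Section \ref{sec:defs} fixes notation and states three estimates, and Section \ref{sec:main} deduces Theorem \ref{th:main} from them. The estimates are then proven in Sections \ref{sec:toeplitz}, \ref{sec:two}, and \ref{sec:bounds}, one in each section.

\section{Definitions and required estimates}\label{sec:defs}

Throughout, $\beta\in(0,2)$ is fixed, $\sigma$ is the uniform probability measure on $\T$, and $\widehat f_k=\int f(\zeta)\zeta^{-k}\,d\sigma(\zeta)$. We write $\nu(\varphi)$ for $\int\varphi\,d\nu$. The constants implied by $\lesssim$, $\asymp$, and $\mathcal O$ never depend on $N$.

\begin{definition}\label{def:field}
For $|z|\leq1$ and $\zeta\in\T$, let $\ell_z(\zeta)=\log|1-\bar z\zeta|$ and
\[
X_N(z)=\Tr\ell_z(U_N)=\log|\det(I-\bar zU_N)|.
\]
For $z\in\T$, let
\[
\rho_N(z)=\frac{e^{\beta X_N(z)}}{\E e^{\beta X_N(1)}},\qquad \mu_N=\rho_N\,\sigma,\qquad\text{and}\qquad \xi_N=\big(k^{-1/2}\Tr U_N^k\big)_{k\geq1}.
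\]
\end{definition}

By rotation invariance, $\E\rho_N(z)=1$ and $\mu_N$ is the measure in Theorem \ref{th:main}. The Gaussian counterparts of these objects are as follows.

\begin{definition}\label{def:gauss}
Let $Z=(Z_k)_{k\geq1}$ be independent standard complex Gaussians, so that $\E|Z_k|^2=1$. Let $\F_M$ be generated by $Z_1,\dots,Z_M$ and $\F$ by all of $Z$. For $z,z'\in\T$, put
\[
X^{(M)}(z)=-\re\sum_{k=1}^M\frac{\bar z^kZ_k}{\sqrt k},\qquad \Sigma^{(M)}(z,z')=\E X^{(M)}(z)X^{(M)}(z')=\sum_{k=1}^M\frac{\re(\bar zz')^k}{2k},
\]
and
\[
\rho^{(M)}(z)=e^{\beta X^{(M)}(z)-\frac{\beta^2}{2}\Sigma^{(M)}(z,z)},\qquad \mu^{(M)}=\rho^{(M)}\sigma.
\]
The chaos measure $\mu_\beta$ is the almost sure weak limit of $\mu^{(M)}$ as $M\to\infty$.
\end{definition}

The limit exists because $\mu^{(M)}(\varphi)$ is a non-negative martingale for each continuous $\varphi\geq0$ and $C(\T)$ is separable. This is the construction used in \cite{NSW}. We also write
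\[
\Sigma(z,z')=-\tfrac12\log|1-\bar zz'|,\qquad |z|,|z'|\leq1.
\]
By Dirichlet's test, $\Sigma^{(M)}\to\Sigma$ uniformly on compact subsets of $\T^2$ that avoid the diagonal.

\begin{definition}\label{def:adm}
A function on $\T$ is \emph{admissible} if it has the form $h=W+\beta\sum_{j=1}^n\ell_{z_j}$ with $W\in C^\infty(\T,\R)$, $n\geq0$, and $z_j\in\T$. For such $h$, let
\[
\Lambda_N(h)=\E e^{\Tr h(U_N)-N\widehat h_0}.
\]
For real $f,g\in L^1(\sigma)$, at least one of which is smooth, let $\langle f,g\rangle=\sum_{k\in\Z}|k|\widehat f_k\widehat g_{-k}$.
\end{definition}

From the expansion $\ell_z(\zeta)=-\re\sum_{k\geq1}(\bar z\zeta)^k/k$ we see that $\ell_z$ has mean zero and that, for $V\in C^\infty(\T,\R)$,
\begin{equation}\label{eq:pair}
\langle\ell_z,V\rangle=-\tfrac12\big(V(z)-\widehat V_0\big)\quad\text{if } z\in\T,\qquad \langle\ell_z,\ell_{z'}\rangle=\Sigma(z,z')\quad\text{if } |z|,|z'|<1.
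\end{equation}

Our first estimate is the strong Szeg\H{o} theorem relative to an admissible weight.

\begin{proposition}\label{pr:szego}
If $h$ is admissible and $V\in C^\infty(\T,\R)$, then
\begin{equation}\label{eq:szego}
\lim_{N\to\infty}\frac{\Lambda_N(h+V)}{\Lambda_N(h)}=e^{\langle h,V\rangle+\frac12\langle V,V\rangle}.
\end{equation}
Moreover, for every $N\geq 1$,
\begin{equation}\label{eq:szineq}
\Lambda_N(V)\leq e^{\frac12\langle V,V\rangle}.
\end{equation}
\end{proposition}

The second bounds the correlation at two fixed points, with the sharp constant.

\begin{proposition}\label{pr:two}
For distinct $z_1,z_2\in\T$,
\begin{equation}\label{eq:two}
\limsup_{N\to\infty}\E\rho_N(z_1)\rho_N(z_2)\leq e^{\beta^2\Sigma(z_1,z_2)}.
\end{equation}
\end{proposition}

The third contains all we need to know about small scales. It is the only place where the condition $\beta<2$ enters.

\begin{proposition}\label{pr:bounds}
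Choose $q\in(0,1)$ with $(1+q)\beta^2<4$, and let $c=q\big(1-(1+q)\beta^2/4\big)>0$. Uniformly in $N$, in distinct $z_1,z_2\in\T$, and in arcs $I\subset\T$ $($including $I=\T)$,
\begin{align}
\E\rho_N(z_1)\rho_N(z_2)&\lesssim e^{\beta^2\Sigma(z_1,z_2)},\label{eq:dom}\\
\E\mu_N(I)^{1+q}&\lesssim\sigma(I)^{1+c}.\label{eq:moment}
\end{align}
\end{proposition}

\section{Proof of Theorem \ref{th:main} assuming the estimates}\label{sec:main}

We first restate \eqref{eq:szego} as a central limit theorem under a biased law. Let $\mathcal C_M$ be the set of bounded continuous non-negative functions on $\C^{\mathbb N}$ that depend only on the first $M$ coordinates.

\begin{lemma}\label{le:clt}
For $n\geq0$, $z_1,\dots,z_n\in\T$, and $F\in\mathcal C_M$,
\[
\lim_{N\to\infty}\frac{\E\big[F(\xi_N)\prod_j\rho_N(z_j)\big]}{\E\prod_j\rho_N(z_j)}=\frac{\E\big[F(Z)\prod_j\rho^{(M)}(z_j)\big]}{\E\prod_j\rho^{(M)}(z_j)}.
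\]
\end{lemma}

\begin{proof}
The claim is the weak convergence of a sequence of laws on $\C^M$. It is enough to prove convergence of their Laplace transforms, that is, to replace $F$ by $e^L$ with $L(x)=2\re\sum_{k\leq M}b_kx_k$ and $b\in\C^M$. We have $L(\xi_N)=\Tr V(U_N)$ for $V(\zeta)=2\re\sum_{k\leq M}b_k\zeta^k/\sqrt k$. By \eqref{eq:szego} with $h=\beta\sum_j\ell_{z_j}$, the left side equals $e^{\langle h,V\rangle+\frac12\langle V,V\rangle}$. So does the right side, because $L(Z)$ and $X^{(M)}$ are jointly centered Gaussian with
\[
\E L(Z)^2=2\sum_{k\leq M}|b_k|^2=\langle V,V\rangle\qquad\text{and}\qquad \E L(Z)X^{(M)}(z)=-\tfrac12V(z)=\langle\ell_z,V\rangle.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
The case $n=0$ of Lemma \ref{le:clt} shows that $\xi_N\to Z$ in law. Since $\E\mu_N(\T)=1$ and the measures of mass at most $K$ form a weakly compact set, the pairs $(\xi_N,\mu_N)$ are tight. Let $(Z,\mu)$ be their limit in law along a subsequence, and construct $\mu^{(M)}$ and $\mu_\beta$ from this $Z$. All limits in $N$ below are along this subsequence. We fix a continuous $\varphi\geq0$ and show that $\mu(\varphi)=\mu_\beta(\varphi)$ almost surely. By separability this gives $\mu=\mu_\beta$ almost surely, and as the subsequence is arbitrary, the theorem follows.

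\smallskip
\emph{Step 1: $\mu$ has no atoms.} For an open arc $I$ the map $\nu\mapsto\nu(I)$ is lower semicontinuous, so \eqref{eq:moment} holds for $\mu$ as well. Cover $\T$ by open arcs $I_1,\dots,I_n$ with $\sigma(I_j)=2/n$. Then
\[
\E\sup_{z\in\T}\mu(\{z\})^{1+q}\leq\sum_{j=1}^n\E\mu(I_j)^{1+q}\lesssim n^{-c},
\]
and we let $n\to\infty$.

\smallskip
\emph{Step 2: the conditional mean.} Let $F\in\mathcal C_M$. By \eqref{eq:moment} the variables $F(\xi_N)\mu_N(\varphi)$ are uniformly integrable. Lemma \ref{le:clt} with $n=1$ and bounded convergence therefore give
\[
\E[F(Z)\mu(\varphi)]=\lim_{N\to\infty}\int\varphi(z)\,\E[F(\xi_N)\rho_N(z)]\,d\sigma(z)=\E[F(Z)\mu^{(M)}(\varphi)].
\]
Thus $\E[\mu(\varphi)\mid\F_M]=\mu^{(M)}(\varphi)$. Letting $M\to\infty$, L\'evy's upward theorem yields
\begin{equation}\label{eq:mean}
\E[\mu(\varphi)\mid\F]=\mu_\beta(\varphi).
\end{equation}

\smallskip
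\emph{Step 3: the conditional second moment.} Note that $\E\rho^{(M)}(z)\rho^{(M)}(z')=e^{\beta^2\Sigma^{(M)}(z,z')}$. Lemma \ref{le:clt} with $n=2$ and Proposition \ref{pr:two} then show that for $z\neq z'$ and $F\in\mathcal C_M$,
\begin{equation}\label{eq:point}
\limsup_{N\to\infty}\E[F(\xi_N)\rho_N(z)\rho_N(z')]\leq e^{\beta^2(\Sigma-\Sigma^{(M)})(z,z')}\,\E[F(Z)\rho^{(M)}(z)\rho^{(M)}(z')].
\end{equation}
Let $\psi$ be a continuous function on $\T^2$ that vanishes near the diagonal and satisfies $0\leq\psi(z,z')\leq\varphi(z)\varphi(z')$. Let $\epsilon_M$ be the maximum of $|\Sigma-\Sigma^{(M)}|$ on its support, so that $\epsilon_M\to0$. The map $(x,\nu)\mapsto F(x)(\nu\otimes\nu)(\psi)$ is continuous and non-negative, and hence
\begin{align*}
\E[F(Z)(\mu\otimes\mu)(\psi)]&\leq\liminf_{N\to\infty}\iint\psi(z,z')\,\E[F(\xi_N)\rho_N(z)\rho_N(z')]\,d\sigma(z)d\sigma(z')\\
&\leq e^{\beta^2\epsilon_M}\,\E[F(Z)\mu^{(M)}(\varphi)^2].
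\end{align*}
The second line follows from \eqref{eq:point} and the reverse Fatou lemma, which applies because the integrand is uniformly bounded by \eqref{eq:dom}. Taking $F=1$ shows that $(\mu\otimes\mu)(\psi)$ is integrable. Since $F\in\mathcal C_M$ is arbitrary,
\[
\E[(\mu\otimes\mu)(\psi)\mid\F_M]\leq e^{\beta^2\epsilon_M}\mu^{(M)}(\varphi)^2.
\]
As $M\to\infty$, this becomes $\E[(\mu\otimes\mu)(\psi)\mid\F]\leq\mu_\beta(\varphi)^2$. Now let $\psi$ increase along a sequence to $\varphi(z)\varphi(z')\mathbf 1\{z\neq z'\}$. By Step 1, $\mu\otimes\mu$ gives no mass to the diagonal, so monotone convergence gives
\begin{equation}\label{eq:second}
\E[\mu(\varphi)^2\mid\F]\leq\mu_\beta(\varphi)^2.
\end{equation}

\smallskip
\emph{Step 4: conclusion.} The event $B=\{\mu_\beta(\varphi)\leq K\}$ belongs to $\F$, and $\mathbf 1_B\mu(\varphi)$ is square integrable by \eqref{eq:second}. From \eqref{eq:mean} and \eqref{eq:second},
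\[
\E\big[\mathbf 1_B(\mu(\varphi)-\mu_\beta(\varphi))^2\big]=\E\big[\mathbf 1_B\mu(\varphi)^2\big]-\E\big[\mathbf 1_B\mu_\beta(\varphi)^2\big]\leq0.
\]
Letting $K\to\infty$ we get $\mu(\varphi)=\mu_\beta(\varphi)$ almost surely.
\end{proof}

\begin{remark}
The proof gives the joint convergence $(\xi_N,\mu_N)\to(Z,\mu_\beta)$. It also shows that $\mu_\beta$ is non-trivial, since $\E\mu_\beta(\T)=1$ by Step $2$. Step $1$ cannot be omitted: a Poisson process with intensity $\mu_\beta$ also satisfies \eqref{eq:idea}.
\end{remark}

\section{Toeplitz determinants and the proof of Proposition \ref{pr:szego}}\label{sec:toeplitz}

For $f\in L^1(\sigma)$, let $T_N(f)=(\widehat f_{i-j})_{i,j=0}^{N-1}$. If $f\geq0$, this is the Gram matrix of $1,\zeta,\dots,\zeta^{N-1}$ in $L^2(f\sigma)$. It is thus positive semidefinite, and positive definite when $f>0$ almost everywhere. The Heine-Szeg\H{o} identity (see e.g. \cite{BD}) states that $\E\det f(U_N)=\det T_N(f)$. For admissible $h$ it reads
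\begin{equation}\label{eq:heine}
\Lambda_N(h)=e^{-N\widehat h_0}\det T_N(e^h).
\end{equation}

Fix an admissible $h=W+\beta\sum_{j=1}^n\ell_{z_j}$ and put $w=e^h$. Its Szeg\H{o} function is
\[
S(\zeta)=\exp\Big(\tfrac12\widehat h_0+\sum_{k\geq1}\widehat h_k\zeta^k\Big)=\exp\Big(\tfrac12\widehat W_0+\sum_{k\geq1}\widehat W_k\zeta^k\Big)\prod_{j=1}^n(1-\bar z_j\zeta)^{\beta/2},\qquad|\zeta|<1.
\]
This is a bounded outer function with $|S|^2=w$ on $\T$. Beurling's theorem \cite[Chapter 7]{Du} says that the polynomial multiples of an outer function in the Hardy space $H^2$ are dense in $H^2$. We write
\[
S(\zeta)=\sum_{m\geq0}s_m\zeta^m\qquad\text{and}\qquad \frac1{S(\zeta)}=\sum_{m\geq0}t_m\zeta^m.
\]
Since $|1/S(\zeta)|\lesssim(1-|\zeta|)^{-n\beta/2}$, Cauchy's estimates show that $t_m$ grows at most polynomially in $m$.

Let $\E_{N,h}$ denote expectation under the law of $U_N$ biased by $e^{\Tr h(U_N)}$. Proposition \ref{pr:szego} will follow once we know the biased means of the traces.

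\begin{lemma}\label{le:mean}
For each $k\geq1$, we have $\lim_{N\to\infty}\E_{N,h}\Tr U_N^{-k}=k\widehat h_k$. Moreover, $\sup_N|\E_{N,h}\Tr U_N^{-k}|$ grows at most polynomially in $k$.
\end{lemma}

\begin{proof}
Let $\mathcal P_N$ be the space of polynomials of degree less than $N$, and let $\Pi_N$ be the orthogonal projection of $L^2(w\sigma)$ onto $\mathcal P_N$. For smooth real $V$, Jacobi's formula gives
\[
\E_{N,h}\Tr V(U_N)=\frac{d}{du}\Big|_{u=0}\log\det T_N(we^{uV})=\Tr\big(T_N(w)^{-1}T_N(Vw)\big).
\]
The two ends are linear in $V$, so they agree for complex $V$ too. The matrix $T_N(w)^{-1}T_N(Vw)$ represents the map $p\mapsto\Pi_N(Vp)$ on $\mathcal P_N$ in the basis of monomials. Writing $[\zeta^j]$ for the $j$th Taylor coefficient, we obtain
\begin{equation}\label{eq:trace}
\E_{N,h}\Tr U_N^{-k}=\sum_{j=0}^{N-1}[\zeta^j]\,\Pi_N\zeta^{j-k}=\sum_{j=0}^{k-1}[\zeta^j]\,\Pi_N\zeta^{j-k}.
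\end{equation}
Indeed, the terms with $k\leq j<N$ vanish because $\Pi_N\zeta^{j-k}=\zeta^{j-k}$, and those with $N\leq j<k$ vanish for reasons of degree.

Fix $0\leq j<k$. Multiplication by $S$ is an isometry from $L^2(w\sigma)$ to $L^2(\sigma)$, so $g_N=S\,\Pi_N\zeta^{j-k}$ is the orthogonal projection of $S\zeta^{j-k}$ onto $S\mathcal P_N$ in $L^2(\sigma)$. By Beurling's theorem, $g_N$ converges to the projection of $S\zeta^{j-k}$ onto $H^2$. Hence for every $i\geq0$,
\[
|[\zeta^i]g_N|\leq\|S\|_{L^2(\sigma)}\qquad\text{and}\qquad [\zeta^i]g_N\to s_{i+k-j}.
\]
Dividing by $S$, we find
\[
[\zeta^j]\,\Pi_N\zeta^{j-k}=\sum_{m=0}^jt_m\,[\zeta^{j-m}]g_N\longrightarrow\sum_{m=0}^jt_ms_{k-m}.
\]
It follows that \eqref{eq:trace} is bounded in modulus by $k\|S\|_{L^2(\sigma)}\sum_{m<k}|t_m|$, and that it converges to
\[
\sum_{m=0}^{k-1}t_m(k-m)s_{k-m}=[\zeta^k]\,\frac{\zeta S'(\zeta)}{S(\zeta)}=k\widehat h_k.\qedhere
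\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:szego}]
Fix $u\in[0,1]$ and apply Lemma \ref{le:mean} to the admissible function $h+uV$. The coefficients $\widehat V_k$ decay faster than any power of $k$, so dominated convergence gives
\[
\frac{d}{du}\log\Lambda_N(h+uV)=2\re\sum_{k\geq1}\widehat V_{-k}\,\E_{N,h+uV}\Tr U_N^{-k}\longrightarrow\langle h+uV,V\rangle.
\]
The logarithm of a Laplace transform is convex. The derivative on the left therefore lies between its values at $u=0$ and $u=1$, which are bounded in $N$. Integrating over $u\in[0,1]$ proves \eqref{eq:szego}.

For \eqref{eq:szineq} we use Szeg\H{o}'s classical monotonicity argument (see e.g. \cite{Si}). The Gram matrix of $\zeta,\dots,\zeta^N$ in $L^2(w\sigma)$ is again $T_N(w)$. Thus $\det T_{N+1}(w)/\det T_N(w)$ is the squared distance from $1$ to the span of these monomials. For any polynomial $p$ with $p(0)=1$,
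\[
\int|p|^2w\,d\sigma=\int|Sp|^2\,d\sigma\geq|S(0)|^2=e^{\widehat h_0}.
\]
By \eqref{eq:heine}, $\Lambda_N(h)$ is therefore non-decreasing in $N$. In particular $\Lambda_N(V)$ is at most its limit, which equals $e^{\frac12\langle V,V\rangle}$ by \eqref{eq:szego} and $\Lambda_N(0)=1$.
\end{proof}

\section{Separating the two singularities}\label{sec:two}

To prove Proposition \ref{pr:two}, we compare the determinant with two singularities to determinants with at most one. The tool is a standard inequality of Hadamard-Fischer type.

\begin{lemma}\label{le:det}
If $A$ is a positive definite matrix and $B,C$ are positive semidefinite, then
\[
\det A\,\det(A+B+C)\leq\det(A+B)\det(A+C).
\]
\end{lemma}

\begin{proof}
Since $(A+C)^{-1}\leq A^{-1}$,
\[
\frac{\det(A+B+C)}{\det(A+C)}=\det\big(I+B^{1/2}(A+C)^{-1}B^{1/2}\big)\leq\det\big(I+B^{1/2}A^{-1}B^{1/2}\big)=\frac{\det(A+B)}{\det A}.\qedhere
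\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:two}]
For $j=1,2$, let $h_j=\beta\ell_{z_j}$, so that $w_j(\zeta):=e^{h_j(\zeta)}=|\zeta-z_j|^\beta$. Choose smooth functions $\chi_1,\chi_2\geq0$ on $\T$ with disjoint supports and $\chi_j(z_j)>0$. For $\epsilon>0$, define
\[
v_1(\zeta)=\big(|\zeta-z_1|^2+\epsilon\chi_1(\zeta)\big)^{\beta/2}\qquad\text{and}\qquad v_2(\zeta)=\big(|\zeta-z_2|^2+\chi_2(\zeta)\big)^{\beta/2}.
\]
The functions $V_j=\log v_j$ are smooth, $v_j\geq w_j$, and $(v_1-w_1)(v_2-w_2)=0$. Apply Lemma \ref{le:det} with
\[
A=T_N(w_1w_2),\qquad B=T_N\big((v_1-w_1)w_2\big),\qquad C=T_N\big(w_1(v_2-w_2)\big).
\]
Here $A+B=T_N(v_1w_2)$ and $A+C=T_N(w_1v_2)$, while the disjointness of the supports gives $A+B+C=T_N(v_1v_2)$. The exponential prefactors in \eqref{eq:heine} contribute equally to both sides, so
\[
\Lambda_N(h_1+h_2)\,\Lambda_N(V_1+V_2)\leq\Lambda_N(h_2+V_1)\,\Lambda_N(h_1+V_2).
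\]
Consequently, by three applications of \eqref{eq:szego},
\begin{align*}
\E\rho_N(z_1)\rho_N(z_2)=\frac{\Lambda_N(h_1+h_2)}{\Lambda_N(h_1)\Lambda_N(h_2)}&\leq\frac{\Lambda_N(h_2+V_1)}{\Lambda_N(h_2)}\cdot\frac{\Lambda_N(h_1+V_2)}{\Lambda_N(h_1)}\cdot\frac1{\Lambda_N(V_1+V_2)}\\
&\longrightarrow e^{\langle h_2,V_1\rangle+\langle h_1-V_1,V_2\rangle}.
\end{align*}
Now let $\epsilon\downarrow0$. Then $V_1$ decreases to $h_1$, and so converges to it in $L^1(\sigma)$. As $V_2$ is smooth and fixed, $\langle h_1-V_1,V_2\rangle\to0$. By \eqref{eq:pair},
\[
\langle h_2,V_1\rangle=-\frac\beta2\Big(V_1(z_2)-\int V_1\,d\sigma\Big)\longrightarrow-\frac\beta2h_1(z_2)=\beta^2\Sigma(z_1,z_2).\qedhere
\]
\end{proof}

\section{Bounds that hold on all scales}\label{sec:bounds}

It remains to prove Proposition \ref{pr:bounds}. The normalizing constant is given by the following consequence of Selberg's integral \cite{KS}:
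\begin{equation}\label{eq:KS}
\E e^{\beta X_N(1)}=\prod_{j=1}^N\frac{\Gamma(j)\Gamma(j+\beta)}{\Gamma(j+\beta/2)^2}\asymp N^{\beta^2/4}.
\end{equation}
The order of magnitude follows because the logarithm of the $j$th factor is $\frac{\beta^2}{4j}+\mathcal O(j^{-2})$. We will also use the identity
\begin{equation}\label{eq:radial}
|1-e^{-t+i\theta}|^2=(1-e^{-t})^2+e^{-t}|1-e^{i\theta}|^2,\qquad t\geq0.
\end{equation}
It lets us move the singularities into the disk at the cost of a constant factor, after which \eqref{eq:szineq} applies.

\begin{lemma}\label{le:gauss}
Let $r=e^{-1/N}$ and $n\in\{1,2\}$. Uniformly in $z_j\in\T$, $|y|<1$, and $a\in\R$,
\[
\E\Big[e^{aX_N(y)}\prod_{j=1}^n\rho_N(z_j)\Big]\lesssim\exp\Big(\frac{a^2}2\Sigma(y,y)+a\beta\sum_j\Sigma(y,rz_j)+\beta^2\sum_{i<j}\Sigma(rz_i,rz_j)\Big).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:radial}, $\ell_z\leq\ell_{rz}+\frac1{2N}$ for $z\in\T$, and so $X_N(z)\leq X_N(rz)+\frac12$. Together with \eqref{eq:KS}, this bounds the left side by a constant times $N^{-n\beta^2/4}\Lambda_N(V)$, where $V=a\ell_y+\beta\sum_j\ell_{rz_j}$ is smooth. Apply \eqref{eq:szineq} and expand $\frac12\langle V,V\rangle$ using \eqref{eq:pair}. Each of the $n$ diagonal terms belonging to the points $rz_j$ contributes the factor
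\[
e^{\frac{\beta^2}2\Sigma(rz_j,rz_j)}=(1-r^2)^{-\beta^2/4}\lesssim N^{\beta^2/4}.
\]
These cancel $N^{-n\beta^2/4}$, and the remaining terms are the ones in the statement.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:bounds}]
By \eqref{eq:radial}, $\Sigma(rz_1,rz_2)\leq\Sigma(z_1,z_2)+\frac1{2N}$. So \eqref{eq:dom} is the case $a=0$ of Lemma \ref{le:gauss}.

For \eqref{eq:moment}, let $A_\delta=\{e^{i\theta}:\delta/2<|\theta|\leq\delta\}$ for $0<\delta\leq\pi$. We claim that
\begin{equation}\label{eq:annulus}
\E[\rho_N(1)\mu_N(A_\delta)^q]\lesssim\delta^c
\end{equation}
uniformly in $N$ and $\delta$. Put $s=\max(\delta,1/N)$, $y=e^{-s}$, and $Y=X_N(y)$. By \eqref{eq:radial}, $|1-e^{-t+i\theta}|\asymp t+|\theta|$ for $0\leq t\leq2\pi$ and $|\theta|\leq\pi$. For $z\in A_\delta$, each of
\[
\Sigma(y,y),\qquad\Sigma(y,r),\qquad\Sigma(y,rz),\qquad\Sigma(r,rz)
\]
has the form $-\frac12\log|1-e^{-t+i\theta}|$ with $s/2\leq t+|\theta|\leq3s$, and so equals $-\frac12\log s+\mathcal O(1)$. Hence Lemma \ref{le:gauss} gives, for $|a|\leq\beta$,
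\[
\E[\rho_N(1)\mu_N(A_\delta)e^{aY}]\lesssim\delta\,s^{-(a^2+4a\beta+2\beta^2)/4}\qquad\text{and}\qquad\E[\rho_N(1)e^{aY}]\lesssim s^{-(a^2+2a\beta)/4}.
\]
We use the first bound with $a=-(1-q)\beta$ and the second with $a=q\beta$. By H\"older's inequality for the measure $\rho_N(1)\,d\Prob$,
\begin{align*}
\E[\rho_N(1)\mu_N(A_\delta)^q]&\leq\Big(\E[\rho_N(1)\mu_N(A_\delta)e^{-(1-q)\beta Y}]\Big)^q\Big(\E[\rho_N(1)e^{q\beta Y}]\Big)^{1-q}\\
&\lesssim\Big(\delta\,s^{-(q^2+2q-1)\beta^2/4}\Big)^q\Big(s^{-(q^2+2q)\beta^2/4}\Big)^{1-q}\\
&=\delta^q\,s^{-q(1+q)\beta^2/4}.
\end{align*}
Since $s\geq\delta$, this proves \eqref{eq:annulus}.

Finally, given an arc $I$, let $\delta=\min(\pi,2\pi\sigma(I))$. For each $z\in I$, the rotated arc $\bar zI$ is contained in $\{1\}\cup\bigcup_{j\geq0}A_{2^{-j}\delta}$. Rotation invariance, the subadditivity of $x\mapsto x^q$, and \eqref{eq:annulus} now give
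\[
\E\mu_N(I)^{1+q}=\int_I\E[\rho_N(z)\mu_N(I)^q]\,d\sigma(z)\leq\sigma(I)\sum_{j\geq0}\E[\rho_N(1)\mu_N(A_{2^{-j}\delta})^q]\lesssim\sigma(I)^{1+c}.\qedhere
\]
\end{proof}

\end{document}
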